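\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Positive Energy Theorem\\ for Fourth-Order Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the positive energy theorem of Avalos, Laurain and Lira,
including its rigidity statement. We work in the geometric mean of the given metric
and a scalar-flat conformal metric. There the two Schouten tensors differ by a
Hessian, and the contracted Bianchi identity yields a vector field with non-negative
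divergence whose flux at infinity is the energy. One computation covers all
dimensions $n\geq 3$. Neither the Paneitz operator nor weighted Sobolev spaces
are used.
\end{abstract}

\section{Introduction}

This paper concerns the energy that Avalos, Lira and Marque \cite{ALiM} attached to
the gravitational theories with Lagrangian $\alpha R^2+\beta\langle\Ric,\Ric\rangle$.
Take $\alpha=-1$, $\beta=2$, and a stationary solution with an asymptotically
Euclidean (AE) slice $(M^n,g)$. The energy is then
\begin{equation}\label{energy}
\E(g)=\lim_{r\to\infty}\int_{S_r}
\left(\partial_j\partial_i\partial_i g_{aa}
-\partial_j\partial_a\partial_i g_{ai}\right)\nu^j\,d\omega_r ,
\end{equation}
where $\nu$ and $d\omega_r$ are the Euclidean outer unit normal and area element of
the coordinate sphere $S_r$. It is a fourth-order counterpart of the ADM energy, with
the scalar curvature replaced by the $Q$-curvature
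\[
Q_g=-\frac{1}{2(n-1)}\Delta_gR_g-\frac{2}{(n-2)^2}|\Ric_g|_g^2
+\frac{n^3-4n^2+16n-16}{8(n-1)^2(n-2)^2}R_g^2 .
\]
Our purpose is to simplify the proof of the following theorem of Avalos, Laurain and
Lira, in which $Y([g])$ is the Yamabe invariant.

\begin{theorem}[Positive Energy \cite{ALL}]\label{main}
Let $(M^n,g)$ be an AE manifold, $n\geq 3$. Suppose that
\begin{itemize}
\item[(i)] $g_{ij}-\delta_{ij}=O_4(r^{-\tau})$ in some chart at infinity, with
$\tau>\max\{0,\frac{n-4}{2}\}$;
\item[(ii)] $Q_g\in L^1(M,dV_g)$.
\end{itemize}
If $Y([g])>0$ and $Q_g\geq 0$, then $\E(g)\geq 0$. Equality holds if and only if
$(M,g)$ is isometric to $(\R^n,\delta)$.
\end{theorem}

The proof in \cite{ALL} compares $g$ with a scalar-flat conformal metric $\tilde g$.
This idea comes from the positive mass theorem of Humbert and Raulot \cite{HR} for the
Paneitz operator on closed manifolds, later extended by Michel \cite{Mi}, Gursky and
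Malchiodi \cite{GM}, and Hang and Yang \cite{HY}. In \cite{ALL}, the conformal
covariance of the Paneitz operator gives a fourth-order equation for the conformal
factor, and this equation is integrated. The boundary term involves third derivatives
of the conformal factor, and a series of asymptotic expansions identifies it with a
multiple of $\E(g)$. All this is done once for $n\neq4$ and again for $n=4$, where the
covariance law is different. The recent related work of Li also rests on Paneitz
covariance: see \cite{Li1} for closed manifolds, and \cite[Section 5]{Li2} for
divergence identities on open four-manifolds.

We keep the comparison with $\tilde g=e^{2f}g$, but we compute halfway between the two
metrics, in their geometric mean
\[
h=e^{f}g .
\]
Seen from $h$, the metrics $g$ and $\tilde g$ have reciprocal conformal factors. The
quadratic terms in the transformation law of the Schouten tensor $A$ therefore cancel
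in the difference, and
\[
A_g-A_{\tilde g}=\nabla_h^2f,\qquad
|A_g|_h^2-|A_{\tilde g}|_h^2=\langle A_g+A_{\tilde g},\nabla_h^2f\rangle_h .
\]
The Bianchi identity lets us integrate the last expression by parts, a device familiar
from Obata's work \cite{Ob}. This short computation (Proposition \ref{identity})
replaces the Paneitz operator and both of its covariance laws, and it does not
distinguish $n=4$. It also makes the third-order expansions unnecessary. Indeed, the
resulting vector field is a multiple of $\nabla R_g$, whose flux is the energy, plus
terms that are visibly quadratic and contain only two derivatives of $f$.

The integral formula for $\E(g)$ at which we arrive is the one found in \cite{ALL}, and
Proposition \ref{identity} is a rearrangement of the pointwise identities
\cite[(2.9) and (5.11)]{HY}, obtained there from Paneitz covariance. What we contribute
is the use of the geometric mean, which gives this rearrangement and its direct proof.
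As in \cite{ALL}, rigidity comes from the maximum principle and volume comparison.

Section 2 fixes notation and Section 3 proves Theorem \ref{main}. The existence of
$\tilde g$ is known \cite{CB,Ma,DM}, and \cite{ALL} quotes it from the literature. The
Appendix proves the version we need by a standard barrier argument, so that we do not
depend on Fredholm theory in weighted spaces either.

\section{Preliminaries}

\noindent\textbf{Conventions.}
\begin{itemize}
\item Manifolds are connected, without boundary, and of dimension $n\geq3$. Metrics are
smooth, and $\Delta_g=\tr_g\nabla^2$.
\item We write $v=O_k(r^{s})$ if $\partial^\gamma v=O(r^{s-|\gamma|})$ as
$r=|x|\to\infty$, for all $|\gamma|\leq k$.
\item For a symmetric $2$-tensor $T$, the vector field dual to $T(V,\cdot)$ is denoted
by $T(V)$.
\item We set $J_g=\frac{R_g}{2(n-1)}$, and $A_g=\frac{1}{n-2}(\Ric_g-J_g\,g)$ is the
Schouten tensor.
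\end{itemize}

In this notation $\tr_gA_g=J_g$, the contracted Bianchi identity reads
$\dv_gA_g=dJ_g$, and the definition of $Q_g$ becomes
\begin{equation}\label{Q}
Q_g=-\Delta_gJ_g-2|A_g|_g^2+\frac n2J_g^2 .
\end{equation}
We use the classical conformal transformation laws \cite[Theorem 1.159]{Be}
\begin{align}
A_{e^{2w}h}&=A_h-\nabla^2_hw+dw\otimes dw-\tfrac12|dw|_h^2\,h,\label{lawA}\\
\Delta_{e^{2w}h}\,v&=e^{-2w}\left(\Delta_hv+(n-2)\langle dw,dv\rangle_h\right).
\label{lawD}
\end{align}

\begin{defn}[AE manifolds]
A complete manifold $(M,g)$ is AE of order $\tau>0$ if the complement of a compact set
has a chart onto $\R^n\setminus\overline{B_1(0)}$ in which
$g_{ij}-\delta_{ij}=O_3(r^{-\tau})$. We write $D_r$ for the compact region bounded
by $S_r$.
\end{defn}

This asks for one derivative fewer than hypothesis (i), and it is all we use.

\begin{defn}[Yamabe invariant]
As in \cite{DM,ALaM}, the Yamabe invariant of an AE manifold is
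\begin{equation}\label{Y}
Y([g])=\inf_{0\neq\phi\in C_c^\infty(M)}
\frac{\int_M\left(a_n|d\phi|_g^2+R_g\phi^2\right)dV_g}{\|\phi\|^2_{L^{2n/(n-2)}}},
\qquad a_n=\frac{4(n-1)}{n-2}.
\end{equation}
\end{defn}

The hypothesis $Y([g])>0$ enters only through the next lemma, which is proved in the
Appendix.

\begin{lemma}\label{flat}
Let $(M,g)$ be AE of order $\tau$ with $Y([g])>0$, and let
$0<\sigma<\min\{\tau,n-2\}$. Then $e^{2f}g$ is scalar flat for some smooth function
$f=O_2(r^{-\sigma})$.
\end{lemma}

Finally, we recall the equality case of the Bishop--Gromov theorem
\cite[Chapter 7]{Pe}. On a complete manifold with $\Ric\geq0$, the ratio of the volume
of $B(x_0,t)$ to that of the Euclidean ball of radius $t$ has a limit in $[0,1]$ as
$t\to\infty$. If this limit is $1$, the manifold is isometric to $(\R^n,\delta)$.

\section{The positive energy theorem}

We begin with the pointwise identity on which the proof rests. In this section,
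\emph{the symbols $\nabla$, $\Delta$, $\dv$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$
without a subscript, and the raising of indices, refer to the metric $h=e^fg$.}

\begin{prop}\label{identity}
Let $(M,g)$ be a Riemannian manifold, and suppose that $\tilde g=e^{2f}g$ is scalar
flat. Set
\[
T=2J_h\,h-A_g-A_{\tilde g},\qquad
X=-e^{-f}\nabla J_g+\frac{n-4}{2}(\Delta f)\nabla f+2\,T(\nabla f).
\]
Then
\begin{equation}\label{div}
\dv X=e^{-2f}Q_g+2|A_{\tilde g}|^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $g=e^{-f}h$ and $\tilde g=e^{f}h$, formula \eqref{lawA} with $w=\mp f/2$ gives
\begin{equation}\label{sumdiff}
A_g-A_{\tilde g}=\nabla^2f,\qquad
A_g+A_{\tilde g}=2A_h+\tfrac12\,df\otimes df-\tfrac14|\nabla f|^2h .
\end{equation}
Take $h$-traces. As $A_{\tilde g}$ is trace-free, we get
\begin{equation}\label{trace}
e^{-f}J_g=\Delta f,\qquad 2J_h=\Delta f+\tfrac{n-2}{4}|\nabla f|^2 .
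\end{equation}
By the Bianchi identity for $h$ and by \eqref{sumdiff},
\begin{align*}
\dv T&=-\dv\left(\tfrac12\,df\otimes df-\tfrac14|\nabla f|^2h\right)
=-\tfrac12(\Delta f)\,df,\\
\langle T,\nabla^2f\rangle&=2J_h\Delta f-|A_g|^2+|A_{\tilde g}|^2 .
\end{align*}
Inserting the value of $J_h$ from \eqref{trace}, we obtain
\begin{equation}\label{one}
\dv\big(2\,T(\nabla f)\big)=2|A_{\tilde g}|^2-2|A_g|^2+2(\Delta f)^2
+\tfrac{n-4}{2}|\nabla f|^2\Delta f .
\end{equation}
Next, \eqref{lawD} with $w=-f/2$ and the first equation in \eqref{trace} give
\begin{equation}\label{gradJ}
\begin{aligned}
\dv(e^{-f}\nabla J_g)&=e^{-2f}\Delta_gJ_g
+\tfrac{n-4}{2}\langle e^{-f}\nabla J_g,\nabla f\rangle,\\
e^{-f}\nabla J_g&=\nabla\Delta f+(\Delta f)\nabla f .
\end{aligned}
\end{equation}
Hence
\begin{equation}\label{two}
\dv\left(-e^{-f}\nabla J_g+\tfrac{n-4}{2}(\Delta f)\nabla f\right)
=-e^{-2f}\Delta_gJ_g+\tfrac{n-4}{2}(\Delta f)^2-\tfrac{n-4}{2}|\nabla f|^2\Delta f .
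\end{equation}
When we add \eqref{one} and \eqref{two}, the cubic terms cancel:
\[
\dv X=-e^{-2f}\Delta_gJ_g-2|A_g|^2+\tfrac n2(\Delta f)^2+2|A_{\tilde g}|^2 .
\]
Since $|A_g|^2=e^{-2f}|A_g|^2_g$ and $(\Delta f)^2=e^{-2f}J_g^2$, the first three terms
add up to $e^{-2f}Q_g$ by \eqref{Q}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\sigma$ with $\max\{0,\frac{n-4}{2}\}<\sigma<\min\{\tau,n-2\}$. Let
$f=O_2(r^{-\sigma})$ be any smooth function for which $\tilde g=e^{2f}g$ is scalar
flat. Lemma \ref{flat} provides one.

\medskip
\noindent\textbf{Proof of positivity.}
The metrics $g$, $h$ and $\tilde g$ are all of the form $\delta+O_2(r^{-\sigma})$. So
$T$ and $\Delta f$ are $O(r^{-\sigma-2})$, while $\partial f=O(r^{-\sigma-1})$ and
$\partial J_g=O(r^{-\tau-3})$. Therefore
\[
2(n-1)\sqrt{\det h}\;X^j=-\partial_jR_g+O(r^{-2\sigma-3}).
\]
The coordinate formula for the scalar curvature gives
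$R_g=\partial_a\partial_ig_{ai}-\partial_i\partial_ig_{aa}+O_1(r^{-2\tau-2})$.
Integrating \eqref{div} over $D_r$, we thus find
\begin{multline}\label{formula}
\int_{S_r}\left(\partial_j\partial_i\partial_i g_{aa}
-\partial_j\partial_a\partial_i g_{ai}\right)\nu^j\,d\omega_r\\
=2(n-1)\int_{D_r}\left(e^{-2f}Q_g+2|A_{\tilde g}|^2\right)dV_h+O(r^{n-4-2\sigma}).
\end{multline}
Because $2\sigma>n-4$, the error tends to zero and
$|A_{\tilde g}|^2=O(r^{-2\sigma-4})$ is integrable. By (ii), the limit \eqref{energy}
exists and is finite, and
\begin{equation}\label{mass}
\E(g)=2(n-1)\int_M\left(e^{-2f}Q_g+2|A_{\tilde g}|^2\right)dV_h\geq0 .
\end{equation}

\medskip
\noindent\textbf{Proof of rigidity.}
If $(M,g)$ is isometric to $(\R^n,\delta)$, we may take $f=0$, and \eqref{mass} gives
$\E(g)=0$.

Conversely, suppose that $\E(g)=0$. Then $Q_g=0$ and $A_{\tilde g}=0$ by \eqref{mass},
so $\dv X=0$. By \eqref{sumdiff} and \eqref{trace}, we now have
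$T=\left(\Delta f+\frac{n-2}{4}|\nabla f|^2\right)h-\nabla^2f$. Put
\[
p=\Delta f+|\nabla f|^2=e^{-f}\Delta e^{f},\qquad u=e^{\frac{n-2}{2}f}.
\]
Using the second line of \eqref{gradJ} and
$2\,(\nabla^2f)(\nabla f)=\nabla|\nabla f|^2$, we get
\[
X=-\nabla p+\tfrac{n-2}{2}\,p\,\nabla f=-u\,\nabla(p/u).
\]
Thus $\dv(u\nabla(p/u))=0$. Since $p/u\to0$ at infinity, the maximum principle gives
$p=0$. So $e^f$ is $h$-harmonic and tends to $1$ at infinity, and the maximum principle
gives $f=0$. Hence $A_g=A_{\tilde g}=0$, and $g$ is Ricci flat.

It remains to compute the asymptotic volume ratio. Fix $x_0\in M$ and $\varepsilon>0$.
Since $g_{ij}\to\delta_{ij}$, following radial rays shows that
$D_r\subset B(x_0,(1+\varepsilon)r)$ for large $r$. Moreover, the volume of $D_r$ is
asymptotic to that of the Euclidean ball of radius $r$. The ratio is therefore at least
$(1+\varepsilon)^{-n}$ for every $\varepsilon>0$. By the Bishop--Gromov theorem,
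$(M,g)$ is isometric to $(\R^n,\delta)$.
\end{proof}

The low-dimensional consequence noted in \cite{ALL} can be read off from the same
formula.

\begin{coro}[\cite{ALL}]
If $n\in\{3,4\}$, then $(\R^n,\delta)$ is, up to isometry, the only AE $n$-manifold
with $Y([g])>0$ and $Q_g\geq0$.
\end{coro}

\begin{proof}
Hypothesis (ii) was not used to derive \eqref{formula}. The left-hand side of
\eqref{formula} is $O(r^{n-4-\tau})$, which tends to zero. So \eqref{mass} holds with
$\E(g)=0$, and the proof of rigidity applies.
\end{proof}

\appendix
\section{Appendix: The scalar-flat conformal metric}

We prove Lemma \ref{flat} using only second-order elliptic theory on bounded domains
\cite{GT}.

\begin{proof}[Proof of Lemma \ref{flat}]
Let $L=-a_n\Delta_g+R_g$. The metric $u^{4/(n-2)}g$ has scalar curvature
$u^{-(n+2)/(n-2)}Lu$. It is therefore enough to find $u>0$ with $Lu=0$ and
$u-1=O_2(r^{-\sigma})$, and to set $f=\frac{2}{n-2}\log u$.

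Since $Y([g])>0$, the quadratic form of $L$ is positive definite on $H^1_0(\Omega)$ for
every smooth bounded domain $\Omega$. So the Dirichlet problem for $L$ on $\Omega$ is
uniquely solvable. The comparison principle also holds: if $Lv\geq0$ in $\Omega$ and
$v\geq0$ on $\partial\Omega$, then testing against the negative part of $v$ shows that
$v\geq0$.

Let $\psi$ be a smooth positive function on $M$ equal to $r^{-\sigma}$ for large $r$.
At infinity,
\[
L\psi=\big(a_n\sigma(n-2-\sigma)+o(1)\big)r^{-\sigma-2},\qquad R_g=o(r^{-\sigma-2}).
\]
Hence $L\psi+\chi\geq|R_g|$ on $M$ for a smooth function $\chi\geq0$ supported in some
$D_{r_0}$. For integers $k>r_0+1$, solve
\[
Lu_k=0,\quad Lz_k=\chi\quad\text{in }D_k,\qquad\quad
u_k=1,\quad z_k=0\quad\text{on }S_k .
\]
As $L(u_k-1)=-R_g$, comparison gives $u_k\geq0$ and $|u_k-1|\leq\psi+z_k$.

By \eqref{Y}, we have $Y([g])\,\|z_k\|^2_{L^{2n/(n-2)}}\leq\int\chi z_k\,dV_g$, so the
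$z_k$ are bounded in $L^{2n/(n-2)}$. Interior estimates then give $z_k\leq C\psi$ on
$D_{r_0}$, with $C>0$ independent of $k$. This inequality extends to $D_k$ by
comparison, because $L(C\psi-z_k)\geq0$ on $D_k\setminus D_{r_0}$. Thus
$|u_k-1|\leq(C+1)\psi$ on $D_k$.

A subsequence of $(u_k)$ now converges smoothly on compact sets to a solution $u\geq0$
of $Lu=0$ with $u-1=O(r^{-\sigma})$. The strong maximum principle gives $u>0$. Finally,
$L(u-1)=-R_g=O_1(r^{-\tau-2})$. Interior Schauder estimates on the annuli
$\{\rho<r<4\rho\}$, rescaled to unit size, therefore give $u-1=O_2(r^{-\sigma})$.
\end{proof}

\end{document}
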